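\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\eps}{\varepsilon}
\begin{document}

\noindent{\bf Newman type bounds on a segment for the logarithmic derivative
of polynomials with zeros in the closed unit disk}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
We prove that the logarithmic derivative $g_n$ of any polynomial of degree $n$
with zeros in the closed unit disk satisfies
\[\int_{-1}^1 |g_n(x)|^p\,dx\ge \frac{n^{p-1}}{2^{p+1}(p+1)}, \qquad p\ge 1.\]
The order in $n$ is exact, and the constant is asymptotically best possible as
$p\to\infty$. M.A. Komarov obtained such a bound, with a smaller constant, for
zeros on the unit circle; the case $p=2$ answers a question of V.I. Danchenko.
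For $0<p<1$ the disk and the circle behave differently: the least value of the
integral has order $n^{2p-2}$ instead of $n^{p-1}$. We also show that, for fixed
$0<\delta<1/2$, the least measure of the set $\{x\in[-1,1]:|g_n(x)|\ge\delta n\}$
has order $(\ln n/n)^2$. This answers a question of Komarov in the negative.}\\

\noindent{\bf 1. Introduction. Main results}

\medskip

Let $D$ be the open unit disk and $\T$ its boundary. For $\Omega=\T$ or
$\Omega=\overline D$, we write $\Sn(\Omega)$ for the class of sums
\[g_n(z)=\sum_{k=1}^n\frac1{z-z_k}, \qquad z_1,\dots,z_n\in\Omega.\]
C.K. Chui \cite{Chui} raised the problem of bounding the area integral of $|g_n|$
from below, and D.J. Newman \cite{Newman} proved that
\begin{equation}\label{newman}
\iint_D|g_n(z)|\,dxdy\ge\pi/18, \qquad g_n\in\Sn(\T).
\end{equation}
Chui also conjectured that equally spaced poles minimize this integral. Weighted
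$L_2$ versions were established in \cite{ABF}, and a proof of the conjecture itself
is given in the recent preprint of E. Bezrukov \cite{Bez}.

The study of $g_n$ on a diameter began with S.R. Nasyrov's question whether the sums
with poles on $\T$ are dense in $L_2[-1,1]$. M.A. Komarov \cite{K19} showed that they
are not, because $\int_{-1}^1|g_n|^2dx>1/64$. P.A. Borodin and A.M. Ershov \cite{BE}
found another solution and considered weights and other boundary curves; density
criteria in weighted spaces are given in \cite{K24}. The strongest estimate known
to us is Komarov's theorem \cite{K22}: for $g_n\in\Sn(\T)$ and $p>0$,
\begin{equation}\label{kom}
\int_{-1}^1|g_n|^pdx>\int_{-1}^1|xg_n|^pdx>C_p\,n^{p-1}, \qquad
C_p=\frac{3p^p(p+1)^{1-p}}{2^{p+5}(1+2p)^2}.
\end{equation}
Two questions about the larger class $\Sn(\overline D)$ are stated in
\cite[Remark 3]{K22}. The first, due to V.I. Danchenko, is whether the $L_2$ bound
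of \cite{K19} holds in this class. The second is whether the linear measure $\mu$ of
\[G_\delta=G_\delta(g_n):=\{x\in[-1,1]:\ |g_n(x)|\ge\delta n\}\]
is at least $K(\delta)/n$, with $K(\delta)>0$, as it is for poles on $\T$ and $\delta<1/2$.

We settle both questions, find the exact order of the integral in
$\Sn(\overline D)$ for every $p>0$, and replace $C_p$ by an asymptotically optimal
constant. Put
\[A_p:=\frac1{2^{p+1}(p+1)}, \qquad x_n:=e^{-4/(3n)}, \qquad
I_p(n,\Omega):=\inf_{g_n\in\Sn(\Omega)}\int_{-1}^1|g_n|^pdx.\]

{\bf Theorem 1.} {\it If $p\ge1$ and $g_n\in\Sn(\overline D)$, then}
\begin{equation}\label{th1}
\int_{-1}^1|g_n(x)|^p\,dx\ge A_p\,n^{p-1}, \qquad
\int_{-1}^1|xg_n(x)|^p\,dx\ge x_nA_p\,n^{p-1}.
\end{equation}

For $p=2$ the first bound is $n/24$, so the answer to Danchenko's question is
positive. The ratio
\[\frac{A_p}{C_p}=\frac{16}3\Big(1+\frac1p\Big)^p\Big(\frac{2p+1}{p+1}\Big)^2\]
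equals $24$ at $p=1$ and increases to $64e/3$. It exceeds $16/3>1/x_n$ for all $p>0$.
Hence (\ref{th1}) improves (\ref{kom}) for every $n$ even when the poles are on $\T$.
The order $n^{p-1}$ is attained by $z^n+i$, as noted in \cite{K22}.

Theorem 1 is a consequence of a single inequality near an endpoint of the segment.
We write $y_+=\max\{y,0\}$.

\medskip

{\bf Theorem 2.} {\it If $g_n\in\Sn(\overline D)$ and $0\le\delta\le1/2$, then
\begin{equation}\label{th2}
\int_{x_n}^1\big(|xg_n(x)|-\delta n\big)_+\,\frac{dx}x\ge\frac{(1-2\delta)^2}{16}.
\end{equation}
The number $16$ cannot be replaced by a smaller absolute constant.}

\medskip

Indeed, for $p>1$ we have $y^p=p(p-1)\int_0^\infty(y-\lambda)_+\lambda^{p-2}d\lambda$,
and (\ref{th2}) gives
\[\int_{x_n}^1|xg_n|^p\,\frac{dx}x\ge\frac{p(p-1)}{16}\int_0^{n/2}
\Big(1-\frac{2\lambda}n\Big)^2\lambda^{p-2}d\lambda=\frac{A_p}2\,n^{p-1}.\]
For $p=1$ the same bound is (\ref{th2}) with $\delta=0$. Applying it also to
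$-g_n(-z)$, we get both inequalities (\ref{th1}).

The best constant in the first inequality (\ref{th1}), for poles in $\Omega$, is
$\Lambda_p(\Omega):=\inf_n n^{1-p}I_p(n,\Omega)$. Thus
$A_p\le\Lambda_p(\overline D)\le\Lambda_p(\T)$ for $p\ge1$.

\medskip

{\bf Theorem 3.} {\it Let $\Omega=\T$ or $\Omega=\overline D$. Then

{\rm(a)} $\Lambda_p(\Omega)/A_p\to1$ as $p\to\infty$;

{\rm(b)} for each $p>1$, \ $n^{1-p}I_p(n,\Omega)\to\Lambda_p(\Omega)$ as $n\to\infty$;

{\rm(c)} $1/2\le\Lambda_1(\T)\le2\ln(27/16)<1.05$.}

\medskip

Part (a) implies the last assertion of Theorem 2: a better constant in (\ref{th2})
would multiply all the $A_p$ by a fixed factor greater than $1$.

For $p<1$ the estimate (\ref{kom}) does not extend to the disk.

\medskip

{\bf Theorem 4.} {\it For all $0<p\le1$ and $n\ge1$,}
\[\frac1{11}\,(1+pn)^{2p-2}\le I_p(n,\overline D)\le1200\,(1+pn)^{2p-2}.\]

The second question of \cite{K22} also has a negative answer.

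\medskip

{\bf Theorem 5.} {\it For $n\ge2$ and $0<\delta<1/2$,}
\[\min\Big\{\frac12,\ \Big(\frac{(1-2\delta)\ln(n/\delta)}{12n}\Big)^2\Big\}
\le\inf_{g_n\in\Sn(\overline D)}\mu(G_\delta)\le\Big(\frac{\ln(2n/\delta)}{n-1}\Big)^2.\]

For $\delta\ge1/2$ and even $n$ the infimum is zero, as $z^n+1$ shows.
Finally, we improve (\ref{kom}) on the circle in the remaining range of $p$.

\medskip

{\bf Theorem 6.} {\it If $0<p<1$ and $g_n\in\Sn(\T)$, then}
\begin{equation}\label{th6}
\int_{-1}^1|xg_n(x)|^p\,dx\ge\max\Big\{x_nA_p\,n^{p-1},\ \
\frac{2e}\pi\,\frac{(n/280)^p}{1+pn}\Big\}.
\end{equation}

For the polynomial $z^n+i$ this integral is at most $2n^p/(1+pn)$. So (\ref{th6})
is sharp up to the factor $280^p\pi/e$, which is less than $1.16$ for small $p$.
In particular, for large $n$ the true coefficient of $n^{p-1}$ grows like $1/p$ as
$p\to0$, whereas $C_p$ stays bounded.

\smallskip

{\bf Remark 1.} We do not determine $\Lambda_p(\Omega)$ for a fixed $p$, and we do
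not know whether $\Lambda_p(\overline D)=\Lambda_p(\T)$. The analog of Chui's
conjecture fails on the segment. For equally spaced poles on $\T$,
$|g_n(x)|\ge n|x|^{n-1}/(1+|x|^n)$, so $\int_{-1}^1|g_n|dx\ge2\ln2$, while
$z^n-\frac23z^{n/2}+1$ gives $2\ln(27/16)$ whenever $4$ divides $n$ (see Sec.~4).

\smallskip

{\bf Remark 2.} Integrating the second bound (\ref{th1}) with $p=1$ over all diameters
gives $\iint_D|g_n|\,dxdy\ge\pi x_n/8$, which exceeds $\pi/18$ for $n\ge2$.
The case $n=1$ being trivial, (\ref{newman}) holds for all $g_n\in\Sn(\overline D)$.
This is the equal-charge case of a question in \cite{DTV}. No larger disk is
admissible in Theorem 1: for $z^n-R^n$, $R>1$, the integrals tend to zero.

\smallskip

{\bf Remark 3.} As in \cite{K19,K22}, we work near the endpoints and start from the
inequality $\re g_n(1)\ge n/2$. The arguments of \cite{Newman,K22} rest on the
positivity of the Poisson kernel, which is lost for interior poles. We use instead
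a partial fraction expansion in the variable $s=-\ln x$, and we also take the
imaginary part of $g_n$ into account.

\bigskip

\noindent{\bf 2. Lemmas}

\medskip

{\bf Lemma 1.} {\it Suppose that $g_n\in\Sn(\overline D)$ has no pole at $z=1$. Put
\[F(s)=e^{-s}g_n(e^{-s}), \qquad M=\re F(0), \qquad f(s)=M^{-1}F(s/M).\]
Then $M\ge n/2$ and
\begin{equation}\label{rep}
f(s)=f(0)+\sum_j\frac{s\xi_j^2}{1-s\xi_j}, \qquad \re f(0)=1, \qquad
\xi_j=\alpha_j+i\gamma_j,\quad \alpha_j\ge0,
\end{equation}
where $\sum|\xi_j|^2<\infty$ and $a:=\sum\alpha_j\le1-n/(2M)$.
If $g_n\in\Sn(\T)$, then $M=n/2$ and $a=0$.}

\medskip

{\bf Proof.} A pole at the origin contributes $1$ to $F$. A pole $z_k=e^{-w}$,
$\re w\ge0$, contributes
\[\frac1{1-e^{s-w}}=\frac12+\lim_{L\to\infty}\sum_{|l|\le L}
\Big(\eta_l+\frac{s\eta_l^2}{1-s\eta_l}\Big), \qquad \eta_l=\frac1{w+2\pi il},\]
by the partial fraction expansion of the cotangent. Here $\re\eta_l\ge0$, with
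equality if $|z_k|=1$. Take as $\xi_j$ all the numbers $\eta_l/M$ arising from all
nonzero poles. The lemma follows.

\medskip

In the rest of this section $f$ is the function (\ref{rep}), and
\[\kappa:=\Big(\frac18\sum|\xi_j|^2\Big)^{1/2}, \qquad \Gamma:=\sum\gamma_j^2,
\qquad\text{so that}\quad 8\kappa^2-a^2\le\Gamma\le8\kappa^2.\]
Since $\alpha_j<1$, there are no poles of $f$ on $[0,1]$, and on this segment
\begin{equation}\label{u}
u(s):=-\int_0^s\re f(t)\,dt=-(1-a)s+\sum_j\ln|1-s\xi_j|\le-s+4\kappa^2s^2.
\end{equation}
The last step is the estimate $\ln|1-v|\le-\re v+|v|^2/2$, familiar from
O. Sz\'asz's inequality \cite{Szasz}.

The next lemma is the source of the sharp constant.

\medskip

{\bf Lemma 2.} {\it If the $t_j$ are real and $\sum t_j^2=2$, then
$\big|\sum t_j^2/(1-it_j)\big|\ge1$.}

\medskip

{\bf Proof.} The sum has real part $\sum t_j^2/(1+t_j^2)$ and imaginary part
$\sum t_j^3/(1+t_j^2)$. If all $|t_j|\le1$, the real part is at least $1$.
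Otherwise we may assume that $t_1=b>1$. Put $d=\sqrt{2-b^2}<1$, so that
$\sum_{j>1}t_j^2=d^2$. As $t/(1+t^2)$ increases on $[0,1]$, the real and imaginary
parts are at least
\[\frac{b^2}{1+b^2}+\frac{d^2}{1+d^2} \qquad\text{and}\qquad
\frac{b^3}{1+b^2}-\frac{d^3}{1+d^2}>0,\]
respectively. With $q=bd\le1$, the squared modulus of the sum is therefore at least
\[\Big|\frac{b^2}{1-ib}+\frac{d^2}{1+id}\Big|^2=\frac{4+2q^2(1-q)}{3+q^2}\ge1.\]

{\bf Lemma 3.} {\it Let $a\le1/2$. Then $|f'|\le8\kappa^2+4a^2$ on $[0,1]$.
If, in addition, $\kappa\ge1$, then $s_0:=\sqrt{2/\Gamma}<0.51$ and}
\[|f(0)|+|f(s_0)|\ge2\kappa-3a/2.\]

{\bf Proof.} For $0\le c\le1$ and $y\ge0$ we have $y(c-y)\le c^2(1-c+y)$.
This is obvious for $y\ge c$; for $y<c$, multiply $y\le c(1-c+y)$ by $c-y\le c$.
Taking $c=2s\alpha_j$ and $y=s^2|\xi_j|^2$, $0<s\le1$, we get
\[\frac{|\xi_j|^2}{|1-s\xi_j|^2}-|\xi_j|^2=\frac{y(c-y)}{s^2(1-c+y)}\le4\alpha_j^2.\]
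Since $f'(s)=\sum\xi_j^2/(1-s\xi_j)^2$, the first assertion follows.

If $\kappa\ge1$, then $\Gamma\ge31/4$, so $s_0<0.51$ and $s_0\alpha_j<0.255$. Put
$\psi(v)=v^2/(1-v)$. For $0\le\re v\le0.255$ we have $(1-\re v)^2>1/2$, and with
$r=|1-v|^2$,
\[|\psi'(v)|^2=\big|(1-v)^{-2}-1\big|^2=1+\frac2r-\frac{4(1-\re v)^2-1}{r^2}
\le1+\frac2r-\frac1{r^2}\le2.\]
Hence $|\psi(s_0\xi_j)-\psi(is_0\gamma_j)|\le\sqrt2\,s_0\alpha_j$. By Lemma 2 with
$t_j=s_0\gamma_j$,
\[|f(s_0)-f(0)|=\frac1{s_0}\Big|\sum_j\psi(s_0\xi_j)\Big|\ge\frac1{s_0}-\sqrt2\,a.\]
It remains to note that
$1/s_0\ge\sqrt{4\kappa^2-a^2/2}\ge2\kappa-a^2/7\ge2\kappa-a/14$ and $\sqrt2+1/14<3/2$.

\medskip

{\bf Lemma 4.} {\it If $\kappa\ge1$ and $\sigma=1/(5\kappa)$, then}
\[u(1.8\sigma)-2u(\sigma)\ge0.075+0.2(1-a)\sigma.\]

{\bf Proof.} Let $v=\alpha+i\gamma$, $0\le\alpha\le0.2$, and $q=(1-\alpha)^2$.
Then $1-1.8\alpha\ge q$, and so
\[\frac{|1-1.8v|^2}{|1-v|^4}\ge\frac{q^2+3.24\gamma^2}{(q+\gamma^2)^2}
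\ge\frac{1+3.24\gamma^2}{(1+\gamma^2)^2},\]
because the middle expression is nonincreasing in $q\in(0,1]$. Applying this to
$v=\sigma\xi_j$ and using (\ref{u}), we obtain
\[u(1.8\sigma)-2u(\sigma)\ge0.2(1-a)\sigma+\sum_j\Phi(\sigma^2\gamma_j^2), \qquad
\Phi(t):=\tfrac12\ln(1+3.24t)-\ln(1+t).\]
The function $\Phi$ is increasing and concave on $[0,0.32]$, $\Phi(0)=0$, and
$0.28\le\sigma^2\Gamma\le0.32$. Thus the last sum is at least
$\Phi(\sigma^2\Gamma)\ge\Phi(0.28)=0.0759\ldots$ Lemma 4 is proved.

\bigskip

\noindent{\bf 3. Proof of Theorem 2}

\medskip

We may assume that $\delta<1/2$ and that $z=1$ is not a pole, since otherwise the
integral diverges. In the notation of Sec.~2, put
\[\lambda=\delta n/M=\theta(1-a), \qquad \eps=1-\theta.\]
By Lemma 1, $0\le\theta\le2\delta$, so $1-2\delta\le\eps\le1$. Note that
$1-\lambda=\eps+\theta a\ge\eps$. The substitution $x=e^{-s/M}$ and the bound
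$M\ge n/2$ show that the integral in (\ref{th2}) is at least
\[J:=\int_0^{2/3}\big(|f(s)|-\lambda\big)_+ds.\]
We prove that $J\ge\eps^2/16$.

\medskip

Case 1: $\eps\kappa\le1-\lambda$. Take $s=\eps^2/(8(1-\lambda))\le1/8$. By (\ref{u}),
\[J\ge-u(s)-\lambda s\ge(1-\lambda)s-4\kappa^2s^2\ge\frac{\eps^2}8-\frac{\eps^2}{16}
=\frac{\eps^2}{16}.\]

In the other two cases $\eps\kappa>\eps+\theta a$; in particular, $\kappa>1$.

\medskip

Case 2: $\eps\kappa>\eps+\theta a$ and $a\ge1/2$. Use $|f|\ge\re f$ on $[0,\sigma]$
and $|f|\ge-\re f$ on $[\sigma,1.8\sigma]$. By Lemma 4,
\[J\ge u(1.8\sigma)-2u(\sigma)-1.8\sigma\lambda\ge0.075-\frac{1-a}\kappa\,(0.32-0.36\eps).\]
If $0.32-0.36\eps\le0$, then $J>1/16$. Otherwise we use
\[\frac{1-a}\kappa\le\frac{(1-a)\eps}{\eps+\theta a}\le\frac\eps{2\eps+\theta}=\frac\eps{1+\eps}\]
and $(1+\eps)/16\le1/8$ to get
\[(1+\eps)\Big(J-\frac{\eps^2}{16}\Big)\ge0.075-0.245\,\eps+0.235\,\eps^2.\]
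This quadratic has negative discriminant, so it is positive.

\medskip

Case 3: $\eps\kappa>\eps+\theta a$ and $a<1/2$. By Lemma 3,
$|f'|\le K:=8\kappa^2+1$ on $[0,1]$. Put
\[h_0=|f(0)|-\lambda\ge\eps, \qquad h_1=\big(|f(s_0)|-\lambda\big)_+.\]
The same lemma gives
\[h_0+h_1\ge2\kappa-\frac{3a}2-2\theta(1-a)
=\eps\Big(2\kappa-\frac{3a}2\Big)+\theta\Big(2\kappa-2+\frac a2\Big)
\ge\eps\Big(2\kappa-\frac34\Big).\]
Since $\eps\le h_0$, it follows that $\eps\kappa\le\frac78h_0+\frac12h_1$. Consequently,
\begin{equation}\label{hh}
\frac{\eps^2K}8\le\Big(\frac{7h_0}8+\frac{h_1}2\Big)^2+\frac{h_0^2}8
=h_0^2+2h_1^2-\frac7{64}(h_0-4h_1)^2\le h_0^2+2h_1^2.
\end{equation}

Let $\ell=(8K)^{-1/2}<1/8$. Then $s_0+\ell<2/3$, and $2\ell\le s_0$ because
$\Gamma\le K$. If $h_0\ge K\ell$ or $h_1\ge K\ell$, integration over $[0,\ell]$ or
$[s_0,s_0+\ell]$ gives $J\ge K\ell^2/2=1/16$. Otherwise the segments $[0,h_0/K]$ and
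$[s_0-h_1/K,\,s_0+h_1/K]$ lie in $[0,2/3]$ and do not overlap. On them,
$|f(s)|-\lambda$ is at least $h_0-Ks$ and $h_1-K|s-s_0|$, respectively (the second
segment is a point if $h_1=0$). By (\ref{hh}),
\[J\ge\frac{h_0^2+2h_1^2}{2K}\ge\frac{\eps^2}{16}.\]
This proves (\ref{th2}), and with it Theorem 1.

\bigskip

\noindent{\bf 4. Proof of Theorem 3}

\medskip

Let $p\ge1$, $g_n\in\Sn(\Omega)$, and let $k$ be even. The function
$g^{[k]}(z)=kz^{k-1}g_n(z^k)$ belongs to $\mathcal S_{nk}(\Omega)$, and
\begin{equation}\label{comp}
(nk)^{1-p}\int_{-1}^1|g^{[k]}|^pdx=2n^{1-p}\int_0^1|g_n(y)|^p\,y^{(p-1)(1-1/k)}dy.
\end{equation}
If $g_n$ has no poles on $[0,1]$, then letting $k\to\infty$ yields, with $F$ as in Lemma 1,
\begin{equation}\label{Lam}
\Lambda_p(\Omega)\le2n^{1-p}\int_0^\infty|F(s)|^p\,ds.
\end{equation}

(a) It suffices to estimate $\Lambda_p(\T)$ from above. Fix $\eta\in(0,1)$ and a large
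$n$, and define $\varphi\in(0,\pi/2)$ by $1/\sin\varphi=(1-\eta)n$. For the polynomial
$(z^2-2z\cos\varphi+1)(z+1)^{n-2}$ we have
\[F(s)=\frac n2-\Sigma(s), \qquad
\Sigma(s)=\frac{\sinh s}{\cosh s-\cos\varphi}+\frac{n-2}2\tanh\frac s2.\]
The first term of $\Sigma$ does not exceed $\min\{1/\sin\varphi,\ \coth(s/2)\}$. Hence
$\Sigma\le(1-\eta)n+\eta n/4$ on $(0,\eta]$, and $\Sigma\le\coth(\eta/2)+n/2$ on
$[\eta,\infty)$. For large $n$ we get $0<\Sigma(s)<n$, that is, $|F(s)|<F(0)=n/2$,
for all $s>0$. Moreover, $F(s)=O(e^{-s})$ as $s\to\infty$, and
\[-F'(0)\ge\frac1{1-\cos\varphi}=(1+\cos\varphi)(1-\eta)^2n^2.\]
By Laplace's method, $\int_0^\infty|F|^pds\sim(n/2)^{p+1}/(p|F'(0)|)$ as $p\to\infty$.
So (\ref{Lam}) gives
\[\limsup_{p\to\infty}\frac{\Lambda_p(\T)}{A_p}\le\frac{2n^2}{|F'(0)|}
\le\frac2{(1+\cos\varphi)(1-\eta)^2}.\]
Now let $n\to\infty$ and then $\eta\to0$.

\smallskip

(b) Fix $g_n\in\Sn(\Omega)$. Replacing it by $-g_n(-z)$ if necessary, assume that
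$2\int_0^1|g_n|^pdx\le\int_{-1}^1|g_n|^pdx$. Write a large $N$ as $nk+j$ with $k$ even
and $0\le j<2n$. The function $g^{[k]}(z)+j/(z-i)$ lies in $\mathcal S_N(\Omega)$, and its
second term is bounded by $2n=o(N^{1-1/p})$ on $[-1,1]$. By (\ref{comp}) and
Minkowski's inequality,
\[\limsup_{N\to\infty}N^{1-p}I_p(N,\Omega)\le n^{1-p}\int_{-1}^1|g_n|^pdx.\]
Taking the infimum over $n$ and $g_n$ proves (b).

\smallskip

(c) The zeros of $y^2-\frac23y+1$ lie on $\T$. On $[0,1]$ this polynomial decreases
from $1$ to $8/9$ and then increases to $4/3$. Thus for $p=1$ the right-hand side
of (\ref{comp}) equals $2\ln(27/16)$.

For the lower bound it suffices to show that
$\int_0^1|g_n|dx=\int_0^\infty|f|ds\ge1/4$ when $g_n\in\Sn(\T)$ has no pole at $1$.
Here $\xi_j=i\gamma_j$. Choose $\sigma>0$ so that the numbers $t_j=\sigma\gamma_j$
satisfy $\max|t_j|=1/\sqrt2$. After a reflection of the poles in the real axis, we may
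assume that $t_1=1/\sqrt2$. By (\ref{rep}),
\[Z:=\int_0^\sigma f\,ds-\int_\sigma^{2\sigma}f\,ds=\sum_j\big(X(t_j)+iY(t_j)\big),\]
\[X(t)=\tfrac12\ln(1+4t^2)-\ln(1+t^2), \qquad Y(t)=2\arctan t-\arctan2t.\]
We have $X(t_1)=0.1438\ldots$, $Y(t_1)=0.2756\ldots$, and
\[(2X-Y)'(t)=\frac{2t(2-3t-4t^2)}{(1+t^2)(1+4t^2)}.\]
So on $[0,t_1]$ the function $2X-Y$ first increases from $0$ and then decreases to a
positive value. As $X$ is even, $Y$ is odd and $Y\ge0$ for $t\ge0$, we get $|Y|\le2X$
on $[-t_1,t_1]$. Hence
\[\sqrt5\,|Z|\ge2\,\re Z+\im Z\ge2X(t_1)+Y(t_1)>0.563>\sqrt5/4.\]
Theorem 3 is proved.

\bigskip

\noindent{\bf 5. Proofs of Theorems 4 and 5}

\medskip

Let $\|\cdot\|$ be the uniform norm on $[-1,1]$, let $T_m$, $U_m$ be the Chebyshev
polynomials, and write $g_n=P'/P$. We use the Remez inequality
\cite[Theorem 5.1.1]{BEr}: if $Q$ has degree at most $N$ and $|Q|\le H$ on $[-1,1]$
outside a set of measure $t<2$, then $\|Q\|\le H\,T_N\big(\frac{2+t}{2-t}\big)$.
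(For complex $Q$, apply it to $\re(e^{i\varphi}Q)$.) In particular,
\begin{equation}\label{remez}
\|Q\|\le H\Big(\frac{\sqrt2+\sqrt t}{\sqrt2-\sqrt t}\Big)^N\le He^{2N\sqrt t},
\qquad 0\le t\le1/2.
\end{equation}
Both upper bounds come from the following construction.

\medskip

{\bf Lemma 5.} {\it Let $Q$ be an even or odd polynomial of degree $n$ with all zeros
in $(-1,1)$ and $Q(1)=1$. Then $g_n=Q'/(Q+i)$ belongs to $\Sn(\overline D)$, and
$|g_n|\le|Q'|$ on $[-1,1]$.}

\medskip

{\bf Proof.} The polynomial $Q$ is a product of factors $z$ and $(z^2-c^2)/(1-c^2)$,
$0<c<1$, each of modulus greater than $1$ for $|z|>1$. So $Q+i\ne0$ there.
On the real line, $|Q+i|\ge1$.

\medskip

{\bf Proof of Theorem 4.} If $\int_{-1}^1|P'|dx=\eta\|P\|$ with $\eta<1$, then
$|P|\ge(1-\eta)\|P\|$ on $[-1,1]$, and Theorem 1 gives $1/8\le\eta/(1-\eta)$.
Thus in all cases $\int_{-1}^1|P'|dx\ge\|P\|/9$.

Next comes the standard passage from the Remez inequality to a Nikol'skii inequality.
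Let $t$ be the measure of $\{x\in[-1,1]:|P'(x)|>e^{-1/p}\|P'\|\}$. By (\ref{remez}),
either $t>1/2$ or $2n\sqrt t\ge1/p$, so $t\ge(2+2pn)^{-2}$. With
$I=\int_{-1}^1|P'|^pdx$ and $K=11(1+pn)^2$, we get $\|P'\|^p\le eI/t\le KI$. Therefore
\[\|P\|/9\le\|P'\|^{1-p}I\le K^{1/p-1}I^{1/p},\]
\[\int_{-1}^1|g_n|^pdx\ge\frac I{\|P\|^p}\ge9^{-p}K^{p-1}\ge\frac1{11}(1+pn)^{2p-2}.\]

For the upper bound, put $k=\lceil4/p\rceil+1\le6/p$ and write $n=km+j$ with
$m\ge0$, $0\le j<k$. Apply Lemma 5 to $Q=x^jV^k$, where $V=U_m/(m+1)$. On $[-1,1]$,
\[|V(x)|\le\min\big\{1,\ (m+1)^{-1}(1-|x|)^{-1/2}\big\}, \qquad |V'(x)|\le m^2,\]
the latter by Markov's inequality. Hence $|Q'|\le k(m+1)^2|V|^{k-1}$ and
$\int_{-1}^1V^4dx\le4(m+1)^{-2}$. Since $(k-1)p\ge4$, $k^p\le(6/p)^p\le6$ and
$7(m+1)\ge1+pn$,
\[\int_{-1}^1|Q'|^pdx\le4k^p(m+1)^{2p-2}\le24\cdot49\,(1+pn)^{2p-2}.\]
Theorem 4 is proved.

\medskip

{\bf Proof of Theorem 5.} Put $\tau=\ln(2n/\delta)/(n-1)$, $c=\cosh\tau$, and apply
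Lemma 5 to $Q(x)=T_n(cx)/T_n(c)$. For $|x|\le1/c$,
\[|g_n(x)|\le\frac{cn^2}{\cosh n\tau}<2n^2e^{-(n-1)\tau}=\delta n.\]
Thus $\mu(G_\delta)\le2(1-1/c)\le\tau^2$, which is the upper bound.

Now let $g_n\in\Sn(\overline D)$ be arbitrary, $G=G_\delta$, and suppose that
$t=\mu(G)\le1/2$. Put
\[m=\lceil2\delta n\rceil\le n, \qquad w(x)=\Big(\frac{1+x}2\Big)^m, \qquad
R=|P|w, \qquad Q=P'w,\]
and normalize $P$ by $\|R\|=1$. Outside $G$ we have $|Q|=|g_n|R\le\delta n$, so by
(\ref{remez})
\begin{equation}\label{Lup}
L:=\int_G|Q|\,dx\le t\,\delta n\,e^{4n\sqrt t}.
\end{equation}

We claim that $L\ge\eta/66$, where $\eta=(1-2\delta)^2$. Assume that $L<1$.
The function $R$ is Lipschitz, and almost everywhere
\[R'=R\Big(\re g_n+\frac m{1+x}\Big).\]
So $R'\ge0$ outside $G$ and $R'\ge-|Q|$ on $G$. Integrating from a maximum point of
$R$, we find that $|P(1)|=R(1)\ge1-L>0$.

By Theorem 2, $\int_{G\cap[x_n,1]}|g_n|dx\ge\eta/16$. Such an integral diverges at any
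real pole. Hence there is $y\in[x_n,1)$ such that $[y,1]$ contains no pole and
$\int_{G\cap[y,1]}|g_n|dx=\eta/16$. For $x\in[y,1]$,
\[\ln\Big|\frac{P(1)}{P(x)}\Big|\le\delta n(1-x_n)+\frac1{16}\le\frac23+\frac1{16},
\qquad w(x)\ge x^{n/2}\ge e^{-2/3}.\]
It follows that
\[L\ge\int_{G\cap[y,1]}|g_n|R\,dx\ge(1-L)\,e^{-4/3-1/16}\,\frac\eta{16}\ge(1-L)\frac\eta{65},\]
which proves the claim.

Put $v=n\sqrt t$ and $X=n/\delta$. The claim and (\ref{Lup}) give
$v^2e^{4v}\ge\eta X/66$. So either $v\ge\frac18\ln X$, or
\[v^2\ge\frac{\eta\sqrt X}{66}\ge\frac\eta{66}\Big(\frac{e\ln X}4\Big)^2\ge\frac{\eta\ln^2X}{144}.\]
In both cases $v\ge(1-2\delta)(\ln X)/12$. Theorem 5 is proved.

\bigskip

\noindent{\bf 6. Proof of Theorem 6}

\medskip

Since $|g_n(x)|\le n/(1-|x|)$ and $p<1$, the integral depends continuously on the
poles, and we may assume that $\pm1$ are not poles. It suffices to prove that
\[\int_0^1|xg_n|^pdx=\int_0^\infty|F(s)|^pe^{-s}ds\]
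is at least half of each of the two quantities in (\ref{th6}).

\smallskip

{\it The first bound.} Here $a=0$ and $M=n/2$. We show that for $0<\theta<1$ the set
$E=\{s\in[0,2/3]:|f(s)|\ge\theta\}$ has measure at least $(1-\theta)/8$.

If $\kappa\le1$, then $|f'|\le8$ by Lemma 3, so $E\supset[0,(1-\theta)/8]$.
If $\kappa\ge2$, then $E\supset[1/8,1/4]$, because on this segment
\[1-\re f(s)=\sum_j\frac{s\gamma_j^2}{1+s^2\gamma_j^2}\ge\frac{s\Gamma}{1+s^2\Gamma}
\ge\frac{32s}{1+32s^2}\ge2.\]
If $1<\kappa<2$, then $s_0=1/(2\kappa)\in(1/4,1/2)$. By Lemma 3, the numbers
$h_0=|f(0)|-\theta$ and $h_1=(|f(s_0)|-\theta)_+$ satisfy $h_0+h_1\ge2\kappa(1-\theta)$.
The set $E$ contains disjoint intervals with left endpoints $0$ and $s_0$ and with
lengths $\min\{1/8,\,h_i/(8\kappa^2)\}$, $i=0,1$. Their total length is at least
$(1-\theta)/8$.

Integration against $p\theta^{p-1}d\theta$ gives $\int_0^{2/3}|f|^pds\ge1/(8(p+1))$, whence
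\[\int_0^{4/(3n)}|F|^pe^{-s}ds\ge\frac{x_n(n/2)^{p-1}}{8(p+1)}=\frac12\,x_nA_p\,n^{p-1}.\]

{\it The second bound.} We have $\re(zg_n)<n/2$ in $D$, with equality on $\T$ away
from the poles. So, as is well known, $B=zg_n/(n-zg_n)$ is a finite Blaschke product.
It takes the value $-1$ exactly at the poles $z_k$, and $|B'(z_k)|$ equals $n$ divided
by the multiplicity of $z_k$. Put $b(s)=B(e^{-s})$. Then
$|F|=n|b|/|1+b|\ge n|b|/2$ for $s>0$. The canonical factorization of $b$ in the
half-plane $\re s>0$, where its zeros are $\zeta_j$, gives for $s>0$ and real $y$
\[\ln\frac1{|b(s)|}=ks+\sum_j\ln\Big|\frac{s+\zeta_j}{s-\zeta_j}\Big|, \qquad
|b'(iy)|=k+\sum_j\frac{2\,\re\zeta_j}{|iy-\zeta_j|^2},\]
with some $k\ge0$.

Let $\tau>0$. There is $y\in[-\tau,\tau]$ with $|b'(iy)|\le n+\pi/\tau$. This is clear
if $b(iy)=-1$ somewhere on the segment. Otherwise the monotone function $\arg b(iy)$
changes by less than $2\pi$ on it, and the mean value theorem applies.

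Consider the probability density $\omega(s)=2\tau^2s/(s^2+\tau^2)^2$ on $(0,\infty)$.
Direct integration gives
\[\int_0^\infty s\,\omega\,ds=\frac{\pi\tau}2, \qquad
-\int_0^\infty\omega\ln\omega\,ds=\ln\frac{e^2\tau}2.\]
For $\re\zeta>0$ and $\im\zeta>0$, integration by parts yields
\[\int_0^\infty\ln\Big|\frac{s+\zeta}{s-\zeta}\Big|\,\omega\,ds
=\re\int_0^\infty\frac{2\tau^2\zeta\,ds}{(s^2+\tau^2)(\zeta^2-s^2)}
=\frac{\pi\tau\,\re\zeta}{(\re\zeta)^2+(|\im\zeta|+\tau)^2}.\]
By symmetry and continuity, the first and last expressions agree for all $\re\zeta>0$.
The last denominator is at least $|iy-\zeta|^2$. Summing over the zeros, we get
\[\int_0^\infty\omega\ln\frac1{|b|}\,ds\le\frac{\pi\tau}2|b'(iy)|\le\frac{\pi\tau n}2+\frac{\pi^2}2.\]
Now Jensen's inequality gives
\[\int_0^\infty|b|^pe^{-s}ds\ge\exp\int_0^\infty\omega\ln\frac{|b|^pe^{-s}}\omega\,ds
\ge\frac{e^2\tau}2\exp\Big(-\frac{\pi\tau}2(1+pn)-\frac{p\pi^2}2\Big).\]
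Choose $\tau=2/(\pi(1+pn))$. Since $2e^{\pi^2/2}<280$, we obtain
\[\int_0^\infty|F|^pe^{-s}ds\ge\frac e\pi\,\frac{(n/280)^p}{1+pn}.\]
Theorem 6 is proved.

\begin{thebibliography}{99}

\bibitem{ABF} E. Abakumov, A. Borichev, K. Fedorovskiy,
Chui's conjecture in Bergman spaces, Math. Ann. {\bf 379}(3--4) (2021), 1507--1532.

\bibitem{Bez} E. Bezrukov, Proof of the generalized Chui conjecture,
arXiv:2609.03134 (2026).

\bibitem{BE} P.A. Borodin, A.M. Ershov, S.R. Nasyrov's problem of approximation by
simple partial fractions on an interval, Mat. Zametki {\bf 115}(4) (2024), 568--577.

\bibitem{BEr} P. Borwein, T. Erd\'elyi, Polynomials and Polynomial Inequalities,
Springer, New York, 1995.

\bibitem{Chui} C.K. Chui, A lower bound of fields due to unit point masses,
Amer. Math. Monthly {\bf 78}(7) (1971), 779--780.

\bibitem{DTV} E. Doubtsov, A. Tselishchev, I. Vasilyev, Weighted Chui's conjecture,
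arXiv:2603.05233 (2026).

\bibitem{K19} M.A. Komarov, A lower bound for the $L_2[-1,1]$-norm of the logarithmic
derivative of polynomials with zeros on the unit circle,
Probl. Anal. Issues Anal. {\bf 8}(2) (2019), 67--72.

\bibitem{K22} M.A. Komarov, A Newman type bound for $L_p[-1,1]$-means of the
logarithmic derivative of polynomials having all zeros on the unit circle,
arXiv:2209.06689 (2022).

\bibitem{K24} M.A. Komarov, Density of simple partial fractions with poles on the
circle in weighted spaces for the disk and the interval, Vestnik of Saint Petersburg
University. Mathematics. Mechanics. Astronomy {\bf 11}(1) (2024), 96--107.

\bibitem{Newman} D.J. Newman, A lower bound for an area integral,
Amer. Math. Monthly {\bf 79}(9) (1972), 1015--1016.

\bibitem{Szasz} O. Sz\'asz, On sequences of polynomials and the distribution of their
zeros, Bull. Amer. Math. Soc. {\bf 49} (1943), 377--383.

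\end{thebibliography}
\end{document}
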